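\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Pic}{\operatorname{Pic}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title{Positive lattices and their spectral curves:\\
from the ellipticity of the self-adjoint 5-point scheme\\
to the $M$-curve condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the algebro-geometric discrete Moutard equation and its
sub-lattice, the self-adjoint 5-point scheme, have positive coefficients.
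Neither periodicity of the coefficients nor reality of the spectral data is
assumed. Positivity holds exactly when the curve is an $M$-curve, the marked
points are suitably ordered on one oval, and the divisor has one point on each
other oval. These conditions were known to be sufficient. We prove that they are
necessary for all uniformly recurrent sequences of marked points, including
constant ones, and for arbitrary sequences if the data stay away from the
singular locus. In the recurrent case we obtain the same classification for the
general 4-point scheme, that is, for Fock's dimer weights on the square lattice.
An example of genus two shows that the conclusion fails for unrestricted sequences.
\end{abstract}

\section{Introduction}

The finite-gap method produces linear operators with complex coefficients, and
in applications one has to select those whose coefficients are real and of the
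right sign. Sufficient conditions on the spectral data are often easy to find.
Their necessity is harder to prove when the operator is not periodic, because the
curve can then no longer be recovered from a Floquet problem.

In this paper we study this question for the discrete Moutard equation
\begin{equation}\label{moutard}
\psi_{m+1,n+1}-\psi_{m,n}=if_{m,n}(\psi_{m+1,n}-\psi_{m,n+1})
\end{equation}
and for the self-adjoint 5-point scheme which it induces on the sites with $m+n$ even,
\begin{equation}\label{five}
\begin{split}
&a_{m,n}(\psi_{m+1,n-1}-\psi_{m,n})+a_{m-1,n+1}(\psi_{m-1,n+1}-\psi_{m,n})\\
&\quad+b_{m,n}(\psi_{m+1,n+1}-\psi_{m,n})+b_{m-1,n-1}(\psi_{m-1,n-1}-\psi_{m,n})=0,
\end{split}
\end{equation}
where $a_{m,n}=f_{m,n-1}$ and $b_{m,n}=1/f_{m,n}$. The coefficients of
\eqref{five} are all positive exactly when $f>0$ on $\ZZ^2$. Doliwa, Grinevich,
Nieszporski and Santini \cite{DGNS} constructed such equations from a curve with
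an involution, a divisor and two sequences of marked points. They gave sufficient
conditions for $f$ to be real, and left open the discrete analogue of the
classification of nonsingular and positive Schr\"odinger operators.

We classify the positive schemes among all complex spectral data, when the
sequences are uniformly recurrent or the data stay away from the singular locus
(Theorem~\ref{th:five}). Positivity forces the curve to have a real structure
with the maximal number of ovals, and it fixes the position of the divisor and of
the marked points. The main step is a theorem on Krichever's general 4-point
scheme \cite{Kri85} (Theorem~\ref{th:four}).

Section~\ref{sec:data} describes the spectral data and the known sufficient
conditions. Section~\ref{sec:converse} proves their necessity for the general
4-point scheme. Section~\ref{sec:five} passes to equations \eqref{moutard} and
\eqref{five}, treats non-recurrent sequences, and ends with a counterexample
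for unrestricted ones.

We close the introduction with an account of earlier work. In the continuous
case, Veselov and Novikov \cite{VN} obtained positive Schr\"odinger operators from
$M$-curves, Natanzon \cite{Nat} classified the nonsingular finite-gap potentials,
and Dubrovin and Natanzon \cite{DN} did so for the KP equation. For difference
operators, the sufficiency of the $M$-curve condition goes back to \cite{Kri85}.
The work closest to ours is that of Vasilevskii \cite{Vas}. He assumes that the
curve is an $M$-curve with the divisor and the marked points on the appropriate
ovals, and finds which orderings of these points give weights of one sign on a
quad-graph. For Fock's dimer weights \cite{Fock}, sufficiency was proved by
Boutillier, Cimasoni and de Tili\`ere \cite{BCdT} and by Bobenko, Bobenko and
Suris \cite{BBS}.

The converse is known for doubly periodic coefficients, by the theorems of
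Kenyon, Okounkov and Sheffield \cite{KOS} and of Kenyon and Okounkov \cite{KO};
see \cite{Ken,Geo} for Laplacians. The reality of Fock's weights in genus one is
analysed in \cite{dTR}. Even for constant marked points, however, the coefficients
are in general only quasi-periodic, and we know of no earlier converse in higher
genus without periodicity.

Our proof uses two classical ideas. Positive schemes diminish the number of sign
changes \cite{GK}; this is used in \cite{KOS}, and \cite{GGT} contains a related
count of saddles. A quasimomentum is a conformal map onto a slit domain
\cite{MO}; see \cite{Kri14} for related maps of $M$-curves. Here we derive the
univalence of the quasimomentum from positivity and recurrence, before anything
is known about the curve.

\section{Algebro-geometric 4-point schemes}\label{sec:data}

\subsection{The spectral data and the sign condition}

Let $\Gamma$ be a compact connected Riemann surface of genus $g\ge0$. For a
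divisor $E$, let $L(E)$ be the space of meromorphic functions $u$ with
$(u)+E\ge0$. The \emph{spectral data} $\cD$ consist of the class of a divisor $D$
of degree $g$ and of two sequences of pairs of marked points,
$P=(P_m^+,P_m^-)_{m\in\ZZ}$ and $Q=(Q_n^+,Q_n^-)_{n\in\ZZ}$. Define divisors by
\[
\Delta_{0,0}=0,\quad \Delta_{m,n}-\Delta_{m-1,n}=P_m^+-P_m^-,\quad
\Delta_{m,n}-\Delta_{m,n-1}=Q_n^+-Q_n^- .
\]
The data are \emph{admissible} if, for all $m,n$:
\begin{itemize}
\item[(A1)] the points $P_m^+,P_m^-,Q_n^+,Q_n^-$ are distinct;
\item[(A2)] $L(D+\Delta_{m,n}-S)=0$ for $S=P_m^+,\,P_{m+1}^-,\,Q_n^+,\,Q_{n+1}^-$.
\end{itemize}
By the Riemann--Roch theorem, $L(D+\Delta_{m,n})$ is then spanned by one function
$u_{m,n}$, and $(u_{m,n})=D_{m,n}-D-\Delta_{m,n}$. The divisor $D_{m,n}$ is
effective, has degree $g$, and avoids the four points in (A2). We take
$D=D_{0,0}$. The ratios $h_{m,n}=u_{m+1,n}/u_{m,n}$ and $v_{m,n}=u_{m,n+1}/u_{m,n}$
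are non-constant, with divisors
\begin{equation}\label{div}
\begin{split}
(h_{m,n})&=D_{m+1,n}+P^-_{m+1}-D_{m,n}-P^+_{m+1},\\
(v_{m,n})&=D_{m,n+1}+Q^-_{n+1}-D_{m,n}-Q^+_{n+1}.
\end{split}
\end{equation}
A point of $\Gamma$ is called \emph{generic} if it is not a marked point and lies
in no $D_{m,n}$. All but countably many points are generic.

The four functions attached to an elementary square lie in the
three-dimensional space $L(D+\Delta_{m,n}+P^+_{m+1}+Q^+_{n+1})$, so they satisfy a
linear relation. View them as sections of the corresponding line bundle. At each
of the points $P^\pm_{m+1},Q^\pm_{n+1}$ exactly two of them vanish, namely those
at the ends of one side of the square. Evaluating the relation at these points
shows that none of its coefficients is zero, and gives
\begin{equation}\label{four}
u_{m+1,n+1}=\alpha_{m,n}u_{m+1,n}+\beta_{m,n}u_{m,n+1}+\delta_{m,n}u_{m,n},
\end{equation}
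\begin{equation}\label{coef}
\begin{aligned}
\alpha_{m,n}&=v_{m+1,n}(P^+_{m+1}),&\qquad \delta_{m,n}/\beta_{m,n}&=-v_{m,n}(P^-_{m+1}),\\
\beta_{m,n}&=h_{m,n+1}(Q^+_{n+1}),& \delta_{m,n}/\alpha_{m,n}&=-h_{m,n}(Q^-_{n+1}).
\end{aligned}
\end{equation}
We call admissible data \emph{positive} if the generators $u_{m,n}$ can be chosen
so that $\alpha,\beta,\delta>0$ on $\ZZ^2$. Such a choice is a \emph{positive gauge}.

\begin{Prop}\label{prop:K}
Admissible data are positive if and only if, for all $m,n$,
\begin{equation}\label{K}
\frac{h_{m,n}(Q^-_{n+1})}{h_{m,n}(Q^+_n)}<0,\qquad
\frac{v_{m,n}(P^-_{m+1})}{v_{m,n}(P^+_m)}<0 .
\end{equation}
\end{Prop}
\begin{proof}
By \eqref{coef}, the conditions \eqref{K} say that $\delta_{m,n}$,
$\alpha_{m,n}\beta_{m,n-1}$ and $\beta_{m,n}\alpha_{m-1,n}$ have the same argument.
So they are necessary. Conversely, assign $\arg\beta_{m,n-1}$ and
$\arg\alpha_{m-1,n}$ to the horizontal and vertical edges leaving $(m,n)$. By
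\eqref{K} this 1-form is closed modulo $2\pi$, so it is the gradient of a function
$\vartheta$. The generators $e^{-i\vartheta}u$ have $\alpha,\beta>0$, and hence $\delta>0$.
\end{proof}

\begin{Rem}
The quotients in \eqref{K} are the face weights of Fock's dimer model on the
square lattice, and \eqref{K} is the Kasteleyn sign condition; compare \cite{BBS}.
\end{Rem}

\subsection{Translations of the spectral data}

For fixed $\Gamma$, the data form the compact metrizable space
$\Pic^g(\Gamma)\times(\Gamma^2)^\ZZ\times(\Gamma^2)^\ZZ$. Translation by
$(k,l)\in\ZZ^2$ shifts the two sequences and replaces $D$ by $D+\Delta_{k,l}$.

We will use the following continuity property. The normalized ratios
$h_{m,n}/h_{m,n}(Q_n^+)$ and $v_{m,n}/v_{m,n}(P_m^+)$ are jointly continuous in the
admissible data and in $\gamma\in\Gamma$, as long as $\gamma$ avoids the points
listed in \eqref{div}. Indeed, the effective divisor in a non-special class of
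degree $g$ depends continuously on the class. Moreover $d\log h_{m,n}$ and
$d\log v_{m,n}$ are the differentials of the third kind with these poles and with
purely imaginary periods. In a positive gauge, $h_{m,n}$ and $v_{m,n}$ are positive
multiples of the normalized ratios.

A point of a compact dynamical system is \emph{uniformly recurrent} if the set of
its return times to any neighbourhood has bounded gaps. This is equivalent to the
minimality of its orbit closure, and every non-empty closed invariant set contains
such a point \cite[Chapter 1]{Fur}. Constant, periodic and almost periodic
sequences are uniformly recurrent under the shift. The next lemma is the standard
fact that this property lifts to group extensions.

\begin{Lem}\label{lem:rec}
Let $P$ and $Q$ be uniformly recurrent. For every neighbourhood of $\cD$ there are
sets $A,B\subset\ZZ$ with bounded gaps, both containing $0$, such that the
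translates of $\cD$ by $A\times B$ lie in that neighbourhood.
\end{Lem}
\begin{proof}
On $\Pic^0(\Gamma)\times(\Gamma^2)^\ZZ$ consider the map which adds $[P_1^+-P_1^-]$
to the first entry and shifts the second. The orbit closure of $(0,P)$ contains a
minimal set. This set projects onto the minimal orbit closure of $P$, so it
contains a point $(z,P)$. Translations of $\Pic^0(\Gamma)$ commute with the map,
so $(0,P)$ is also uniformly recurrent. Let $A$ be its set of return times to a
small neighbourhood, and define $B$ from $Q$ in the same way.
\end{proof}

\subsection{From $M$-curves to positive schemes}

The surface $\Gamma$ is an \emph{$M$-curve} if it has an antiholomorphic
involution $\tau$ whose fixed set $X$ consists of $g+1$ ovals $X_0,\dots,X_g$. Then
$\Gamma\setminus X$ has two components $\Gamma_\pm$. We orient $X$ as the boundary
of $\Gamma_+$. A function $u$ is \emph{real} if $\overline{u\circ\tau}=u$. A divisor
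class of degree $g$ is \emph{standard} if it contains a divisor with one point on
each of $X_1,\dots,X_g$.

Adapting the terminology of \cite{Kri14,BBS}, we speak of \emph{Harnack data} if:
\begin{itemize}
\item[(H1)] $\Gamma$ is an $M$-curve;
\item[(H2)] all marked points lie on $X_0$, and for all $m,m',n,n'$ the points
$Q_n^+$, $P_m^+$, $Q^-_{n'}$, $P^-_{m'}$ are distinct and follow each other in this
cyclic order;
\item[(H3)] the class of $D$ is standard.
\end{itemize}
The following facts are known \cite{BCdT,BBS}. We prove them in the form needed later.

\begin{Lem}\label{lem:M}
Let $\Gamma$ be an $M$-curve.
\begin{enumerate}
\item The standard classes form a compact set, which is preserved by adding any
divisor of degree zero supported on $X_0$. Each contains exactly one effective divisor.
\item If the marked points lie on $X_0$ and {\rm(A1)}, {\rm(H3)} hold, then the data
are admissible. For real generators, each $h_{m,n}$ and $v_{m,n}$ is real only on
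$X$ and maps every oval bijectively onto $\RR P^1$.
\item Harnack data are positive.
\end{enumerate}
\end{Lem}
\begin{proof}
Compactness is clear. Let $D$ have one point on each of $X_1,\dots,X_g$, and let
$\Delta$ be supported on $X_0$ and have degree zero. The non-zero space
$L(D+\Delta)$ is spanned by real functions. The divisor of a real function has even
degree on each oval. So for real $u\ne0$ in this space, the effective divisor
$(u)+D+\Delta$ has odd degree on each of $X_1,\dots,X_g$. It therefore consists of
one point on each of them. If the dimension were at least two, we could make this
divisor meet $X_0$, which is impossible. This proves 1, and (A2) follows.

By the same parity argument, each real member of the pencil
$|D_{m,n}+P^+_{m+1}|$ consists of one point on each of the $g+1$ ovals. Every point
of $X$ lies in some real member, so the pencil has no base points. Its real members
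are therefore the fibres of $h_{m,n}$ over $\RR P^1$. The argument for $v_{m,n}$ is
the same, and 2 follows.

On $X_0$ the function $h_{m,n}$ changes sign only at $P^\pm_{m+1}$. Under (H2) these
points separate $Q_n^+$ from $Q^-_{n+1}$. This gives the first inequality in
\eqref{K}, and the second is obtained likewise.
\end{proof}

\section{From positive schemes to $M$-curves}\label{sec:converse}

Throughout this section the data are positive and a positive gauge is fixed. No
real structure on $\Gamma$ is assumed.

\subsection{Sign changes of real solutions}

Let $\Arg$ be the principal argument, and put
\[
H_{m,n}=|\Arg h_{m,n}|,\quad V_{m,n}=|\Arg v_{m,n}|,\quad
\kappa_{m,n}=V_{m,n}+H_{m,n}-H_{m,n+1}-V_{m+1,n}.
\]
The sum of $\kappa$ over a rectangle reduces to boundary terms:
\begin{equation}\label{tele}
\sum_{m=m_0}^{m_1-1}\sum_{n=0}^{N-1}\kappa_{m,n}
=\sum_{n=0}^{N-1}(V_{m_0,n}-V_{m_1,n})+\sum_{m=m_0}^{m_1-1}(H_{m,0}-H_{m,N}).
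\end{equation}

\begin{Lem}\label{lem:kappa}
At a generic point $\gamma$, the number $\kappa_{m,n}(\gamma)$ is twice the measure
of the set of $t\in[0,\pi)$ for which the real solution $\Re(e^{it}u(\gamma))$ has
the signs $\pm(+,-,+,+)$ at the sites
\[
(m,n+1),\quad(m,n),\quad(m+1,n),\quad(m+1,n+1).
\]
In particular $\kappa_{m,n}(\gamma)\ge0$. If $P$ and $Q$ are uniformly recurrent,
then $\kappa_{m,n}(\gamma)=0$.
\end{Lem}
\begin{proof}
For non-zero $z,z'\in\CC$, the angle $|\Arg(z'/z)|$ is the measure of the set of
$t\in[0,\pi)$ for which $\Re(e^{it}z)$ and $\Re(e^{it}z')$ have opposite signs. Let
$a,b,c,d$ be the values of the real solution at the four sites, so that
$d=\beta a+\delta b+\alpha c$. Then $\kappa_{m,n}(\gamma)$ is the integral over $t$ of
the number of sign changes in $(a,b,c)$ minus the number in $(a,d,c)$.

If $ac<0$, both numbers are $1$. If $a,b,c$ have the same sign, both are $0$. If
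$a,c>0>b$, the difference is $2$ for $d>0$ and $0$ for $d<0$, and similarly with all
signs reversed. This proves the first statement.

Now let the sequences be uniformly recurrent, and suppose that
$\kappa_{m,n}(\gamma)=\varepsilon>0$. By continuity and Lemma~\ref{lem:rec},
$\kappa_{m+k,n+l}(\gamma)\ge\varepsilon/2$ for all $(k,l)$ in a product of two sets
with bounded gaps. The sum of $\kappa(\gamma)$ over an $N\times N$ square then grows
like $N^2$. By \eqref{tele} it is at most $2\pi N$, a contradiction.
\end{proof}

\subsection{The real structure}

In the rest of this section $P$ and $Q$ are uniformly recurrent.

\begin{Lem}\label{lem:half}
The sets
\[
\Gamma_\pm=\{\pm\Im h_{m,n}>0\}=\{\mp\Im v_{m,n}>0\}
\]
coincide as stated and do not depend on $m,n$.
\end{Lem}
\begin{proof}
Fix an elementary square and a generic point, and put
\[
z_1=\beta_{m,n}u_{m,n+1},\quad z_2=\delta_{m,n}u_{m,n},\quad
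z_3=\alpha_{m,n}u_{m+1,n},\quad z_4=-u_{m+1,n+1},
\]
with indices taken modulo $4$. These numbers sum to zero. By Lemma~\ref{lem:kappa},
no real linear form on $\CC$ takes strictly alternating signs on them, since this
is an open condition on $t$.

Suppose that $\Im(z_j/z_{j-1})$ and $\Im(z_{j+1}/z_j)$ have opposite signs. Then
$z_{j-1}$ and $z_{j+1}$ lie strictly on the same side of the line $\RR z_j$. Choose a
form $\ell$ which vanishes at $z_j$ and is positive at $z_{j\pm1}$. Then
$\ell(z_{j+2})<0$. A small change of $\ell$ makes $\ell(z_j)<0$ as well, so that the
signs alternate. This is a contradiction.

By continuity, the imaginary parts of two consecutive ratios $z_{j+1}/z_j$ have
opposite signs nowhere on $\Gamma$. The ratios are non-constant meromorphic
functions, hence open maps. So wherever one of them lies in the open upper
half-plane, so do its neighbours, and the same holds for the lower half-plane.
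The four ratios are positive multiples of $1/v_{m,n}$, $h_{m,n}$, $-v_{m+1,n}$ and
$-1/h_{m,n+1}$. Since adjacent squares share an edge, the lemma follows.
\end{proof}

Let $X$ be the complement of $\Gamma_+\cup\Gamma_-$. It is the preimage of $\RR P^1$
under each of the ratios, so it is infinite and has no isolated points.

\begin{Lem}\label{lem:tau}
The set $X$ is the fixed set of an antiholomorphic involution $\tau$ of $\Gamma$.
The sets $\Gamma_\pm$ are connected and are interchanged by $\tau$.
\end{Lem}
\begin{proof}
We first show that $P_k^+\ne P_j^-$ for all $j,k$. Since $\kappa=0$, formula
\eqref{tele} gives, at generic points,
\[
\Big|\sum_{n=0}^{N-1}(V_{k,n}-V_{j-1,n})\Big|\le\pi|k-j+1| .
\]
By \eqref{coef}, $v_{k,n}(P_k^+)>0$ and $v_{j-1,n}(P_j^-)<0$. If the two points
coincided, the left-hand side would tend to $\pi N$ there. This is impossible for
large $N$.

Put $E_k=D+P_1^++\dots+P_k^+$. By the preceding paragraph and (A2), the function
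$u_{k,0}$ lies in $L(E_k)$ but not in $L(E_{k-1})$ for $k\ge1$. Hence
$u_{0,0},\dots,u_{g+1,0}$ is a basis of $L(E_{g+1})$. The divisor $E_{g+1}$ has degree
$2g+1$, so this basis embeds $\Gamma$ in $\CC P^{g+1}$.

The embedding sends $X$ into $\RR P^{g+1}$. Thus the image curve and its complex
conjugate have infinitely many common points, and they coincide. Conjugation
induces an involution $\tau$ which fixes $X$ pointwise. All ratios satisfy
$\overline{h\circ\tau}=h$, $\overline{v\circ\tau}=v$, because these identities hold on
$X$. So $\tau$ interchanges $\Gamma_\pm$ and has no other fixed points. Finally, the
complement of the real points of a real curve has at most two components.
\end{proof}

\subsection{Univalence of the quasimomentum}

On $\Gamma_+$ define, using the principal logarithm,
\begin{equation}\label{FN}
F_N=-\sum_{n=0}^{N-1}\log v_{0,n},\qquad\text{so that}\qquad
\Im F_N=\sum_{n=0}^{N-1}V_{0,n}\in(0,\pi N).
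\end{equation}
Then $G_N=e^{F_N}=u_{0,0}/u_{0,N}$ is a real meromorphic function on $\Gamma$, and
\begin{equation}\label{GN}
(G_N)=D_{0,0}-D_{0,N}+\sum_{n=1}^N(Q_n^+-Q_n^-).
\end{equation}
The boundary value $b_N$ of $\Im F_N$ on $X$ is a step function with values in
$\pi\ZZ$. It jumps only at the zeros and poles of $G_N$, by $\pi$ times the
multiplicity in absolute value. By \eqref{coef},
\begin{equation}\label{ends}
b_N(P_0^+)=0,\qquad b_N(P_1^-)=\pi N .
\end{equation}

\begin{Prop}\label{prop:max}
The involution $\tau$ has $g+1$ ovals.
\end{Prop}
\begin{proof}
Fix $\gamma_0\in\Gamma_+$. The functions $p_N=(F_N-\Re F_N(\gamma_0))/N$ take values in
a horizontal strip and are bounded at $\gamma_0$. Along a subsequence they converge
locally uniformly to a holomorphic function $p$ on $\Gamma_+$, the quasimomentum.
We show in three steps that $p$ is injective.

\emph{Step 1: $F_N$ is one-sheeted over all but $g$ strips.} For $0\le j<N$ let
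$S_j=\{\pi j<\Im\zeta<\pi(j+1)\}$. As $\gamma$ tends to a point of $X$, either
$|\Re F_N|\to\infty$ or the distance from $\Im F_N$ to $\pi\ZZ$ tends to zero. So
$F_N:F_N^{-1}(S_j)\to S_j$ is proper and has a degree $\nu_j$. By \eqref{ends} and
the connectedness of $\Gamma_+$, we have $\nu_j\ge1$.

Fix $w\notin\RR$. The solutions of $G_N=w$ in $\Gamma_-$ correspond under $\tau$ to the
solutions of $G_N=\bar w$ in $\Gamma_+$. Each $S_j$ contains exactly one $\zeta$ with
$e^\zeta\in\{w,\bar w\}$. Hence, by \eqref{GN},
\[
\sum_{j=0}^{N-1}\nu_j=\deg G_N\le N+g .
\]
So $\nu_j\ge2$ for at most $g$ indices $j$.

\emph{Step 2: $p$ is not constant.} Suppose that $\Im p\equiv\theta$. The bounded
harmonic function $\Im F_N/N$ is the Poisson integral of $b_N/N$. So every weak-$*$
limit of $b_N/N$ along our subsequence equals $\theta$ almost everywhere, and the
average of $b_N/N$ over any arc of $X$ tends to $\theta$.

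Choose disjoint closed arcs $I^+,I^-\subset X$ which have $P_0^+$ and $P_1^-$,
respectively, as interior points, and which do not contain $Q_1^+$. On each side of
$P_0^+$ in $I^+$, the function $b_N$ rises to at least $N\theta-o(N)$. On each side of
$P_1^-$ in $I^-$, it falls to at most $N\theta+o(N)$. By \eqref{ends}, its variation
on $I^+\cup I^-$ is at least
\[
2N\theta+2N(\pi-\theta)-o(N)=2\pi N-o(N).
\]
Thus $G_N$ has at least $2N-o(N)$ zeros and poles in $I^+\cup I^-$.

On the other hand, by uniform recurrence there is $c>0$ such that, for large $N$, at
least $cN$ of the points $Q_1^+,\dots,Q_N^+$ lie outside these arcs. By \eqref{GN}, the
number of zeros and poles in the arcs is then at most $2N-cN+2g$. This is a contradiction.

\emph{Step 3: $p$ is injective.} Suppose that $p(\gamma_1)=p(\gamma_2)$ with
$\gamma_1\ne\gamma_2$. By Step 2 and Rouch\'e's theorem, there is a fixed disc all of
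whose points are taken by $p_N$ both near $\gamma_1$ and near $\gamma_2$, for all large
$N$ in the subsequence. Then the number of $j$ with $\nu_j\ge2$ grows linearly in $N$,
contrary to Step 1.

Thus $\Gamma_+$ embeds in $\CC$ and has genus zero. If $X$ has $k$ ovals, the double
$\Gamma$ of $\Gamma_+\cup X$ has genus $k-1$. So $k=g+1$.
\end{proof}

\subsection{The marked points and the divisor}

We can now state and prove the classification for the general scheme.

\begin{Th}\label{th:four}
Consider admissible spectral data on an arbitrary compact Riemann surface, with
uniformly recurrent sequences $P$ and $Q$. They are positive if and only if they
are Harnack data. In a positive gauge, $\Gamma_+=\{\Im h_{m,n}>0\}$.
\end{Th}
\begin{proof}
Sufficiency is Lemma~\ref{lem:M}. If the data are positive,
Proposition~\ref{prop:max} gives (H1).

The preimage of $\RR P^1$ under $h_{m,n}$ is the smooth curve $X$, so $h_{m,n}$ has no
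critical point on $X$. Hence it maps each oval onto $\RR P^1$ as a covering, and it has
a zero and a pole on each oval. The same is true of $v_{m,n}$. By \eqref{div}, each of
the divisors
\[
D_{m,n}+P^+_{m+1},\quad D_{m,n}+P^-_m,\quad D_{m,n}+Q^+_{n+1},\quad D_{m,n}+Q^-_n
\]
meets all $g+1$ ovals. These divisors have degree $g+1$. So $D_{m,n}$ has one point on
each oval but one, and the remaining oval contains $P^+_{m+1}$, $P_m^-$, $Q^+_{n+1}$
and $Q_n^-$. This oval does not depend on $m$, since it contains $Q_n^-$. It does not
depend on $n$, since it contains $P_m^-$. Call it $X_0$. Then (H3) holds.

The function $v_{m,n}$ maps $\Gamma_+$ to the lower half-plane, so it decreases along
$X_0$. It is therefore positive on the arc from its pole $Q^+_{n+1}$ to its zero
$Q^-_{n+1}$, and negative on the other arc. By \eqref{coef}, $P_m^+$ lies on the first
arc and $P^-_{m+1}$ on the second, for all $m,n$. Consequently, for any $m,m'$, all the
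$Q_n^+$ lie on the arc from $P^-_{m'}$ to $P_m^+$, and all the $Q_n^-$ lie on the arc from
$P_m^+$ to $P^-_{m'}$. This is (H2).
\end{proof}

\section{Positive 5-point schemes}\label{sec:five}

\subsection{The Moutard reduction}

Let $\sigma$ be a holomorphic involution of $\Gamma$ with exactly two fixed points
$R_\pm$, and let $K$ be the canonical class. The data of \cite{DGNS}, which we call
\emph{Moutard data}, satisfy
\[
P_m^-=\sigma P_m^+,\qquad Q_n^-=\sigma Q_n^+,\qquad D+\sigma D\sim K+R_++R_- .
\]
These conditions are preserved by translations and by limits. Moutard data are
\emph{nonsingular} if (A1) holds and $L(D+\Delta_{m,n}-R_+)=0$ for all $m,n$. There is
then a unique wave function $\Psi_{m,n}\in L(D+\Delta_{m,n})$ with $\Psi_{m,n}(R_+)=1$.
There is also a differential $\Omega$ with divisor $D+\sigma D-R_+-R_-$, which has
opposite non-zero residues at $R_\pm$.

It is proved in \cite[Section 5.1]{DGNS} that
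\begin{equation}\label{Rminus}
\Psi_{m,n}(R_-)=(-1)^{m+n}.
\end{equation}
The proof, by continuity in one marked point, shows that this value changes sign
along every edge at whose two ends the wave function is uniquely defined.

Nonsingular data are admissible. Indeed, the differential
$\Psi_{m+1,n}(\gamma)\Psi_{m,n}(\sigma\gamma)\Omega$ has divisor
\[
D_{m+1,n}+\sigma D_{m,n}+P^-_{m+1}-P^+_{m+1}-R_+-R_- .
\]
By \eqref{Rminus} its residues at $R_\pm$ are equal, so it must have a pole at
$P^+_{m+1}$. Hence $P^+_{m+1}\notin D_{m+1,n}$ and $P^-_{m+1}\notin D_{m,n}$. The same
argument applies to $Q$.

Choose the generators $u_{m,n}=i^{m-n}\Psi_{m,n}$. Evaluating \eqref{four} at $R_\pm$ gives
\begin{equation}\label{gauge}
\alpha_{m,n}=\beta_{m,n}=:f_{m,n},\qquad\delta_{m,n}=1,\qquad h_{m,n}(R_+)=i .
\end{equation}
With this $f$, the function $\Psi$ solves \eqref{moutard} and hence \eqref{five}. If
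$f>0$, these generators form a positive gauge.

The sign criterion in the next lemma is essentially that of \cite{Vas}.

\begin{Lem}\label{lem:sign}
Let Moutard data satisfy {\rm(A1)}, {\rm(H1)} and {\rm(H3)}, with all marked points on
$X_0$ and with $R_+\in\Gamma_+$. Then $\tau$ commutes with $\sigma$, $\tau R_+=R_-$, the
data are nonsingular, and $f$ is real. Moreover, $f>0$ on $\ZZ^2$ if and only if
{\rm(H2)} holds.
\end{Lem}
\begin{proof}
Let $\eta$ be the differential with purely imaginary periods whose only poles are
simple ones at $Q_1^\pm$, with residues $\pm1$. By uniqueness, $\sigma^*\eta=-\eta$ and
$\tau^*\eta=\bar\eta$. Thus $\eta$ is real along $X$ and is preserved by the automorphism
$\varphi=\sigma\tau\sigma\tau$. On each $X_j$ with $j\ge1$, the single-valued function
$\Re\int\eta$ has a maximum and a minimum, and these are zeros of $\eta$. They account
for all its $2g$ zeros. So $\int\eta$ is a local coordinate at $P_1^+$, which is a fixed
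point of $\varphi$. Hence $\varphi$ is the identity.

It follows that $\tau R_+$ is a fixed point of $\sigma$ in $\Gamma_-$, so it equals $R_-$.
Also, $\sigma$ preserves $\Gamma_+$ and the oriented oval $X_0$. The data are nonsingular
by Lemma~\ref{lem:M}, since $R_+\notin X$.

By \eqref{Rminus}, the functions $\overline{u_{m,n}\circ\tau}$ and $u_{m,n}$ agree at $R_+$.
They lie in the same one-dimensional space, so $u_{m,n}$ is real. By Lemma~\ref{lem:M} and
\eqref{gauge}, $h_{m,n+1}$ maps $\Gamma_+$ to the upper half-plane and increases along
$X_0$. Therefore the real number $f_{m,n}=h_{m,n+1}(Q^+_{n+1})$ is positive exactly when
$Q^+_{n+1}$ lies on the arc from $P^-_{m+1}$ to $P^+_{m+1}$.

Condition (H2) implies this for all $m,n$. Conversely, suppose that it holds for all
$m,n$. Applying $\sigma$, we see that each $Q^-_{n'}$ lies on the arc from $P_m^+$ to
$P_m^-$. Then every $P_m^+$ lies on the arc from $Q_n^+$ to $Q^-_{n'}$, and every
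$P^-_{m'}$ lies on the other arc. This is (H2).
\end{proof}

\subsection{The classification}

We call Moutard data \emph{regular} if all limits of their translates are nonsingular.
Explicitly, this means three things: the sets $\{P_m^\pm\}$ and $\{Q_n^\pm\}$ are at
positive distance; they do not accumulate at $R_\pm$; and the classes
$[D+\Delta_{m,n}-R_+]$ do not accumulate at the theta divisor. No recurrence is required.

\begin{Th}\label{th:five}
Consider nonsingular Moutard data on an arbitrary compact Riemann surface. Assume that
\begin{itemize}
\item[\rm(a)] the sequences $P$ and $Q$ are uniformly recurrent, or
\item[\rm(b)] the data are regular.
\end{itemize}
Then all coefficients of the 5-point scheme \eqref{five} are positive if and only if the
data are Harnack data with $R_+\in\Gamma_+$. In that case $\tau$ commutes with $\sigma$ and
interchanges $R_\pm$.
\end{Th}
\begin{proof}
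Sufficiency and the last statement follow from Lemma~\ref{lem:sign}. Let $f>0$. In case
(a), Theorem~\ref{th:four} and \eqref{gauge} give the result. We prove case (b) in four steps.

\emph{Step 1: passage to a recurrent limit.} The closure of the set of translates of
$\cD$ is compact and consists of nonsingular data. On it $f_{0,0}$ is continuous and
non-zero, so all its elements have $f>0$. Choose $m_k,n_k\to+\infty$ such that the
shifts of $P$ by $m_k$ and of $Q$ by $n_k$ converge to uniformly recurrent sequences, and
such that the classes of $\Delta_{m_k,0}$ and $\Delta_{0,n_k}$ converge.

Let $\cD'$ be the limit of the translates of $\cD$ by $(0,n_k)$. It has the original
sequence $P$. Let $\cD''$ be the limit of the translates of $\cD$ by $(m_k,n_k)$. It is
also the limit of the translates of $\cD'$ by $(m_k,0)$. By case (a), $\cD''$ are Harnack
data with $R_+\in\Gamma_+$. From now on $\tau$ and the ovals are those of $\cD''$. We mark
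quantities belonging to $\cD'$ and $\cD''$ by one and two primes, and put
\[
T_m=\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}V'_{m,n},\qquad
T=\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}V''_{0,n}.
\]

\emph{Step 2: $T$ becomes small near each $P_m^+$.} Let $\gamma\notin X$ be generic for
$\cD'$. Formula \eqref{tele} and the inequality $\kappa'\ge0$ give
$T_{m+1}(\gamma)\le T_m(\gamma)$.

The distance between the translate of $\cD'$ by $(m_k,n)$ and the translate of $\cD''$ by
$(0,n)$ tends to zero uniformly in $n$. The closure of the set of vertical translates of
$\cD''$ is compact. By Lemma~\ref{lem:M}, for each of its elements all the points in
\eqref{div} lie on $X$. So continuity gives $V'_{m_k,n}(\gamma)\to V''_{0,n}(\gamma)$
uniformly in $n$. Hence
\[
T(\gamma)=\lim_{k\to\infty}T_{m_k}(\gamma)\le T_m(\gamma)\qquad\text{for every }m .
\]
Now $v'_{m,n}(P_m^+)>0$ for all $n$. By continuity and compactness,
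$V'_{m,n}(\gamma)\to0$ uniformly in $n$ as $\gamma\to P_m^+$. So $T(\gamma)\to0$ as
$\gamma$ tends to $P_m^+$ through points of the above kind.

\emph{Step 3: near any $\xi\notin X_0$, the function $T$ has a positive lower bound off
$X$.} Suppose first that $\xi\notin X$, so that $V''_{0,0}(\xi)>0$. By continuity and
Lemma~\ref{lem:rec}, there are a neighbourhood of $\xi$ and a set of $n$ with bounded gaps
on which $V''_{0,n}$ has a common positive lower bound. The claim follows.

Suppose next that $\xi\in X_j$ with $j\ge1$. Use $F_N$, $G_N$ and $b_N$ from \eqref{FN} for
the data $\cD''$. Choose a generic point $\xi_1\in X_j$ with $v''_{0,0}(\xi_1)<0$. By
Lemma~\ref{lem:rec}, $v''_{0,n}(\xi_1)<0$ for a set of $n$ with bounded gaps. So
$b_N(\xi_1)\ge cN$ for some $c>0$ and all large $N$. By \eqref{GN}, the function $G_N$ has
at most one zero and one pole on $X_j$. Thus $b_N\ge cN-\pi$ on $X_j$, while $b_N\ge0$ on
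the other ovals. The maximum principle gives $T\ge c\,\omega_j$ on $\Gamma_+$, where
$\omega_j$ is the harmonic measure of $X_j$. Since $\omega_j\to1$ at $X_j$ and
$T\circ\tau=T$, the claim follows.

\emph{Step 4: conclusion.} Steps 2 and 3 show that every $P_m^+$ lies on $X_0$. Exchanging
the two lattice directions, with the same $\cD''$, shows that every $Q_n^+$ lies on $X_0$.
Since $\sigma$ preserves $X_0$, all marked points of $\cD$ lie on it.

If $D''$ is the divisor of $\cD''$, then $[D]$ is the limit of the classes
$[D''-\Delta_{m_k,n_k}]$. These are standard by Lemma~\ref{lem:M}, and hence so is $[D]$.
Lemma~\ref{lem:sign} now applies to $\cD$ and gives (H2).
\end{proof}

\begin{Cor}\label{cor}
The regular Moutard data with $f>0$ are exactly the Harnack data with $R_+\in\Gamma_+$ for
which $\{P_m^\pm\}$ and $\{Q_n^\pm\}$ are at positive distance. The corresponding 5-point
schemes are uniformly elliptic: $C^{-1}\le f\le C$ for some $C$. If the marked points are
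constant or periodic, then $f>0$ already implies regularity and uniform ellipticity.
\end{Cor}
\begin{proof}
For Harnack data with the stated separation, Lemmas~\ref{lem:M} and \ref{lem:sign} show that
every limit of translates is nonsingular. The converse is Theorem~\ref{th:five}(b). The bounds
follow from the continuity of $f_{0,0}$ on the compact closure of the translates. For periodic
sequences, apply Theorem~\ref{th:five}(a); there are only finitely many marked points, so the
separation follows from (A1).
\end{proof}

\subsection{A positive scheme without an $M$-curve}

The alternative (a) or (b) cannot simply be omitted from Theorem~\ref{th:five}, even if the
data satisfy the reality conditions of \cite{DGNS}.

\begin{Prop}
The curve $y^2=(x^2-1)(x^4+4)$ is not an $M$-curve for any antiholomorphic involution.
Nevertheless it carries nonsingular Moutard data with $f>0$ on $\ZZ^2$.
\end{Prop}
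\begin{proof}
A real curve of genus two has three ovals only if its six branch points lie on a circle or a
line. The points $\pm1$ and $\pm1\pm i$ do not.

Let $\sigma(x,y)=(-x,-y)$ and $\tau(x,y)=(\bar x,-\bar y)$. The fixed points $R_\pm$ of $\sigma$
lie at infinity, where $y/x^3=\pm1$, and $\tau$ interchanges them. The fixed set $X$ of $\tau$ is
a single oval lying over $[-1,1]$. Put
\[
Q_n^\pm=Q^\pm=(\pm1,0),\qquad D=(s,y_0)+(-s,y_0),
\]
where $0<s<1$ and $(s,y_0)\in X$. Then $D+\sigma D\sim2K\sim K+R_++R_-$.

The function $w=(x+1)/(x-1)$ has divisor $2Q^--2Q^+$ and equals $1$ at $R_+$. So each column
of the lattice involves only two divisor classes, and $\Psi_{m,n+2}=w\Psi_{m,n}$. It follows that
\begin{equation}\label{prod}
v_{m,n}v_{m,n+1}=-w>0\qquad\text{on }X\setminus\{Q^\pm\}.
\end{equation}
The column $m=0$ is nonsingular. Indeed, $D$ is not canonical. Neither is $D+Q^+-Q^-$, because
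$Q^-$ is a base point of $|K+Q^-|$ and does not lie in $D+Q^+$. So the two spaces are
one-dimensional. They are spanned by the functions
\[
\Psi_{0,0}=1,\qquad
\Psi_{0,1}=\frac{y+y_0(x^2-1)/(s^2-1)}{(x-1)(x^2-s^2)},
\]
which equal $1$ at $R_+$.

We choose the points $P_m^\pm\in X$ inductively. Suppose that the column $m\ge0$ is defined and
nonsingular. Its generators $u_{m,n}$ are real, as in the proof of Lemma~\ref{lem:sign}. By the
residue argument following \eqref{Rminus}, no $D_{m,n}$ contains $Q^+$. Thus $v_{m,0}$ has a
simple pole at $Q^+$ and changes sign there along $X$.

Choose $P^-_{m+1}\in X$ near $Q^+$, on the side where $v_{m,0}<0$, and put
$P^+_{m+1}=\sigma P^-_{m+1}$. The class of $\Delta_{m+1,n}$ is close to that of $\Delta_{m,n-1}$.
So the column $m+1$ is nonsingular if $P^-_{m+1}$ is close enough to $Q^+$. By \eqref{coef},
\eqref{gauge} and \eqref{prod}, we have $1/f_{m,n}=-v_{m,n}(P^-_{m+1})>0$ for all $n$.

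To pass from a column $m\le0$ to the column $m-1$, choose $P_m^+$ near $Q^+$ on the side where
$v_{m,0}>0$. The same argument gives a nonsingular column, with $f_{m-1,n}=v_{m,n}(P_m^+)>0$ for all $n$.
\end{proof}

\begin{Rem}
For arbitrary sequences, we do not know whether the bounds $C^{-1}\le f\le C$ alone imply
regularity, and hence the conclusion of Theorem~\ref{th:five}. Singular spectral curves are not
treated here.
\end{Rem}

\end{document}
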